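# Investigation of the scalar $\Delta\Delta$ dibaryon in QCD at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reexamine the $J^P=0^+$ $\Delta^0\Delta^0$ dibaryon with the QCD sum rule method. We obtain the factorized operator product expansion in closed form through dimension 16, separately for isospin 3 and 1. We include the $O(\alpha_s)$ corrections to the perturbative and four-quark terms, and find the latter correction as large as the term itself. The published mass of 2326 MeV turns out to be a ratio of two negative moments, so it belongs to a negative squared decay constant $f_D^2$. At the standard central condensate values, every solution of the corrected sum rule with $f_D^2>0$ has $m_D>3.16$ GeV, for all Borel parameters above $1.5\ \mathrm{GeV}^2$ and all continuum thresholds above $1\ \mathrm{GeV}^2$. This is 0.7 GeV above the $\Delta\Delta$ threshold, so the sum rule yields no bound state. At short distances the interaction is repulsive for isospin 3 and attractive for isospin 1.

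## I. Introduction

Hadrons with more than three quarks have been discussed since the quark model was proposed [1]. Among the nonstrange dibaryons, Dyson and Xuong predicted two $\Delta\Delta$ states, with $I(J^P)=0(3^+)$ and $3(0^+)$ [2]. The first is commonly identified with the $d^*(2380)$ [3]. There is no solid experimental evidence for the second [4], although several models place it below the $\Delta\Delta$ threshold [5].

The QCD sum rule (QCDSR) method [6] has been applied to the $d^*(2380)$ [7] and to $\Omega\Omega$ states [8]. Reference [8] noticed that the scalar $\Omega\Omega$ spectral density is negative over a wide range, and rescaled the four-quark condensate to compensate. Mutuk and Azizi [9] studied the scalar $\Delta^0\Delta^0$ system and reported

$$m_D=2326^{+114}_{-126}\ \mathrm{MeV},\qquad f_D=2.94^{+0.30}_{-0.34}\times10^{-4}\ \mathrm{GeV}^7, \tag{1}$$

which means a binding energy of 138 MeV. A later study of the tensor state takes Eq. (1) as its reference value [10]. All these calculations are at leading order, and Ref. [9] poses the radiative corrections as an open problem.

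Such corrections are known for the nucleon, including the condensate terms [11]. For multiquark currents, Groote, Körner and Pivovarov reduced the correction to the perturbative term to algebra [12], and we apply their result. We know of no published calculation of the correction to the four-quark term of a light dibaryon, which is much larger than the perturbative term in the region of interest.

In the present work we calculate this correction, separate the isospin components, and rederive the leading-order coefficients. We then replace the choice of a working window by an inequality valid for essentially all values of the auxiliary parameters. Positivity as a test of sum rules is an established idea [13]. Here it overturns Eq. (1).

Section II derives the sum rules. Section III gives the mass bound, the comparison with Eq. (1) and the sign of the interaction. Section IV summarizes the results and their limits.

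## II. Methodology

We use the current of Ref. [9],

$$J=\eta_\mu^TC\gamma_5\eta^\mu,\qquad 
\eta_\mu=\tfrac1{\sqrt3}\varepsilon^{abc}\left[2(d^{aT}C\gamma_\mu u^b)d^c+(d^{aT}C\gamma_\mu d^b)u^c\right], \tag{2}$$

with $\langle0|J|D\rangle=m_Df_D$. We calculate the Euclidean correlator $\Pi(x)=\langle J(x)J^\dagger(0)\rangle$, with $x$ along the fourth axis.

The quarks are massless. Operators are minimally subtracted with open spinor indices [14], in $d=4-2\epsilon$ dimensions, and are assumed to factorize at the scale $\mu$. We keep diagrams in which at most one gluon links different quark lines. We work to first order in $\langle g_s^2G^2\rangle$ and omit the three-gluon condensate. The $O(\alpha_s)$ corrections are included at dimensions 0 and 6.

**Isospin.** The current (2) has $I=3$ with probability $3/5$ and $I=1$ with probability $2/5$. The flavor tensor of each $\Delta$ is totally symmetric, and both isospin states are symmetric under interchange of the baryons. Contractions that exchange zero or three quarks between the baryons therefore have flavor factor 1. Those that exchange one or two have the factor $\omega=\frac12+\frac29\,\mathbf I_1\cdot\mathbf I_2$. Hence, to all orders,

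$$\Pi=(1-\omega)\,\Pi_{\rm dir}+\omega\,\Pi_{3},\qquad \omega=1,\ -\tfrac19,\ \tfrac59 \tag{3}$$

for $I=3$, $I=1$ and $\Delta^0\Delta^0$, respectively. Here $\Pi_{\rm dir}$ is the direct term and $\Pi_3$ is the correlator for six quarks of one flavor.

For one flavor, in two-component fields and up to a phase,

$$J=8(O+O^P),\qquad O=A_{\alpha\beta\dot\gamma}A^{\alpha\beta\dot\gamma},\qquad A_{\alpha\beta\dot\gamma}=\varepsilon^{abc}L^a_\alpha L^b_\beta R^c_{\dot\gamma},$$

where $O^P$ is the parity image of $O$. Each of the six orthonormal components of $A$ has squared norm 12. The direct contraction of $J$ thus gives $64\cdot2\cdot2\cdot6\cdot12^2=27\cdot2^{13}$.

We count exchanges as in quark cluster models [15]. There are nine single exchanges, each with color and sign factor $-1/3$. The exchanged quarks are both left-handed with probability $4/9$, with spin factor $-1/2$. They are both right-handed with probability $1/9$, with spin factor $-1$. Unequal chiralities give no overlap. The ratio of exchange to direct terms is therefore $-3(-\frac29-\frac19)=1$.

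With $a=1/(2\pi^2x^3)$, Eq. (3) becomes

$$\Pi=27\cdot2^{13}(1+\omega)\,a^6W_\theta,\qquad W_\theta=W_0+\theta(W_1-W_0),\qquad \theta=\frac{2\omega}{1+\omega}. \tag{4}$$

The direct function $W_0$ and the one-flavor function $W_1$ equal 1 for free quarks. For $I=3$, $I=1$ and $\Delta^0\Delta^0$ we have $\theta=1,\ -\frac14,\ \frac57$.

**Quark lines.** At lowest order each line contributes

$$K=\langle q(x)q^\dagger(0)\rangle=a+b\beta,\qquad b=-\frac{\langle\bar qq\rangle}{12},\qquad \beta=\gamma_4 .$$

We call the two terms hard and soft, and define

$$t=\frac ba,\qquad y=\frac{m_0^2x^2}{16},\qquad z=\frac{\langle g_s^2G^2\rangle x^4}{1536},\qquad \ell=\ln\frac{\mu^2x^2e^{2\gamma_E}}4 .$$

For a pair of lines $i,j$ we need the operators

$$\Sigma=\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j,\qquad E=\gamma_4\gamma_k\otimes\gamma_4\gamma_k,\qquad H=\tfrac14\gamma_{\mu\nu}\otimes\gamma_{\mu\nu}=\tfrac12(E-\Sigma),$$

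where a $\gamma$ with several indices is an antisymmetrized product. The operator $H$ equals $-\Sigma$ for equal chiralities and vanishes otherwise.

A gluon linking two lines replaces $K_iK_j$ by $T_i\cdot T_j$, the product of color generators, times the sum of

$$\begin{aligned}
v_{hh}&=-\frac{\alpha_s}{4\pi}\,a^2\,[2\ell+6+(2\ell+1)H],\\
v_{hs}&=-\frac{\alpha_s}{4\pi}\,ab\,(\beta_i+\beta_j)\,[2\ell-(1+\ell)\Sigma],\\
v_{ss}&=-\frac{\alpha_s}{4\pi}\,b^2\,[2\ell(1-H)-E]\,\beta_i\beta_j,\\
v_{\rm pen}&=\frac{\alpha_s}{6\pi}\,b^2\,[1+\Sigma+\tfrac13E-\ell(1+E)],\\
v_G&=a^2z\,\Sigma+\tfrac14ab\,y\,\Sigma\,(\beta_i+\beta_j).
\end{aligned} \tag{5}$$

The corrections to a single line are

$$a\to a\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{t^2}{27}-\frac\ell3\Big)\Big],\qquad 
b\to b\Big[1-y+\frac23z-\frac{\alpha_s}{3\pi}(4\ell-2)\Big]. \tag{6}$$

The $y$ and $z$ terms in Eq. (6) are those of the standard propagator [9]. We now derive the rest, in Feynman gauge.

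*Two hard lines.* Equations (3) and (4) of Ref. [12] give the $-\ell/3$ in Eq. (6), and the bare exchange $-\frac{\alpha_s}{4\pi}a^2e^{\epsilon\ell}[\frac2\epsilon(1+H)+6+H]$. Subtracting the pole gives $v_{hh}$.

*One hard and one soft line.* A zero-momentum quark $\psi$ that absorbs a gluon of momentum $k$ reaches the point $x$ as $g_s\slashed k\gamma_\mu T\psi/k^2$. If the gluon comes from a hard line, the loop integral is

$$\int\!\frac{d^dk}{(2\pi)^d}\frac{(p+k)_\alpha k_\beta}{k^4(p+k)^2}=\frac1{16\pi^2}\left[\frac{\delta_{\alpha\beta}}4\Big(\frac1\epsilon+2-\ln\frac{p^2}{\mu^2}\Big)-\frac{p_\alpha p_\beta}{2p^2}\right].$$

It is contracted with $ig_s^2\gamma_\alpha\gamma_\mu\slashed p\otimes\gamma_\beta\gamma_\mu/p^2$. We use $\gamma_\alpha\gamma_\mu\otimes\gamma_\alpha\gamma_\mu=d+4H$ and subtract the pole, which is proportional to $1+H$. In the Fourier transform, $\ln(p^2/\mu^2)$ becomes $1-\ell$.

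The result is the factor $-\frac{\alpha_s}{4\pi}[\ell+(1+\ell)H-\frac12E]$ to the left of $ab\beta_j$. The soft leg at the origin gives the same factor on the right. Since $E$ anticommutes with $\beta_j$, the sum is $v_{hs}$.

*Two soft legs.* If the gluon comes from a soft leg at the origin, we need

$$g_s^2\!\int\!\frac{d^dk}{(2\pi)^d}\,e^{ikx}\frac{k_\alpha k_\beta}{k^6}=-\frac{\alpha_s}{16\pi}\left[\Big(\frac1\epsilon+\ell\Big)\delta_{\alpha\beta}+\frac{2x_\alpha x_\beta}{x^2}\right],$$

contracted with $\gamma_\alpha\gamma_\mu\otimes\gamma_\mu\gamma_\beta$. After subtraction this is $-\frac{\alpha_s}{4\pi}[\ell(1-H)-\frac12E]$. It occurs twice for each pair of lines, which gives $v_{ss}$.

When both legs belong to one line, the two Dirac contractions are $d^2$ and $d$. They give the $4\ell-2$ in Eq. (6), in terms of the ordinary $\overline{\rm MS}$ condensate. Gluons joining two soft legs at the same point give scaleless integrals.

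*Soft gluons.* Let $F=g_sG$ and $\mathcal J_\mu=D_\nu F_{\nu\mu}$. The first heat-kernel coefficient of $-\slashed D^2$ is $\frac12\sigma F+\frac i6x\cdot\mathcal J$. It gives the subtracted hard propagator, expanded about the midpoint:

$$\delta S=-\frac{i\gamma_{4\nu\mu}F_{\nu\mu}}{16\pi^2x}+\frac i{48\pi^2}\left(\gamma_\mu D_4F_{4\mu}+\gamma_4\mathcal J_4-\ell\,\gamma_\mu\mathcal J_\mu\right). \tag{7}$$

The first term equals $\frac14ax^2\gamma_4\,\boldsymbol\sigma\cdot\mathbf B$, where $\mathbf B$ is the magnetic part of $F$. The averages

$$\langle B^A_kB^B_l\rangle=\tfrac1{96}\delta^{AB}\delta_{kl}\langle g_s^2G^2\rangle,\qquad \langle qB^A_k\bar q\rangle=\tfrac1{16}m_0^2b\,\sigma_kT^A$$

then give $v_G$.

For the penguin term, put $\lambda=g_s^2b^2$ and $\Lambda_{\rho\nu\mu}=\delta_{\rho\nu}\gamma_\mu-\delta_{\rho\mu}\gamma_\nu$. The gluon field equation and factorization give $\langle q\mathcal J^A_\mu\bar q\rangle=-i\lambda\gamma_\mu T^A$. Translation invariance, charge conjugation and $\slashed Dq=0$ then fix

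$$\langle q\,D_\rho F^A_{\nu\mu}\,\bar q\rangle=-\tfrac i3\lambda T^A\Lambda_{\rho\nu\mu},\qquad
\langle D_\rho q\,F^A_{\nu\mu}\,\bar q\rangle=\tfrac i6\lambda T^A(\Lambda_{\rho\nu\mu}-\gamma_{\rho\nu\mu}),\qquad
\langle D_4^3q\,\bar q\rangle=\tfrac19\lambda\gamma_4 .$$

Contracting Eq. (7) with the soft line $q\bar q+\frac x2(D_4q\,\bar q-q\,D_4\bar q)$, in both orders, gives $v_{\rm pen}$. The last average gives the $t^2/27$ in Eq. (6).

**Six-quark averages.** Define $\langle\!\langle v\rangle\!\rangle$ as the average of

$$\sum_{i<j}T_i\cdot T_j\,v_{ij}\prod_{k\ne i,j}(1+t\beta_k)$$

in the normalized state created by $J$. Since that state has even parity,

$$\langle\!\langle v\beta_i\beta_j\rangle\!\rangle(t)=t^4\langle\!\langle v\rangle\!\rangle(1/t).$$

We first treat one flavor. Regard $(L,R)$ as a doublet of an auxiliary spin $r$, on which $\beta$ acts as the first Pauli matrix. There are two spinless color singlets of type $L^4R^2$. In $|S\rangle$ the $R$ pair has color and spin $(\mathbf 6,0)$, and in $|V\rangle$ it has $(\bar{\mathbf 3},1)$. Only $|S\rangle$ is a Lorentz scalar, so it is the state created by $O$.

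Lowering the filled shell $L^6$ twice populates all 15 pair states equally. In the basis $|r,r_z\rangle$, therefore,

$$|3,1\rangle=\sqrt{\tfrac25}\,|S\rangle+\sqrt{\tfrac35}\,|V\rangle,\qquad |1,1\rangle=\sqrt{\tfrac35}\,|S\rangle-\sqrt{\tfrac25}\,|V\rangle .$$

The spin-3 and spin-1 representations of $1+t\beta$ give

$$\begin{aligned}
O\to O&:\quad \tfrac25(1+8t^2+6t^4)+\tfrac35(1-t^2)^2=1+2t^2+3t^4,\\
O\to O^P&:\quad \tfrac25(6t^2+8t^4+t^6)+\tfrac35t^2(1-t^2)^2=3t^2+2t^4+t^6 .
\end{aligned} \tag{8}$$

Their sum is the correlator without gluons,

$$N(t)=1+5t^2+5t^4+t^6 .$$

The pair sums follow from $T_i\cdot T_j=\frac12P^c-\frac16$, $\Sigma=2P^s-1$ and the Pauli principle, where $P^c$ and $P^s$ exchange color and spin. For quarks of one chirality, or of one eigenvalue of $\beta$, they are:

| Number, color, spin | $2,\mathbf 6,0$ | $2,\bar{\mathbf 3},1$ | $3,\mathbf 8,\frac12$ | $4,\bar{\mathbf 6},0$ | $4,\mathbf 3,1$ | $6,\mathbf 1,0$ |
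|---|---|---|---|---|---|---|
| $\sum T\!\cdot\!T$ | $1/3$ | $-2/3$ | $-1/2$ | $-1$ | $-2$ | $-4$ |
| $\sum T\!\cdot\!T\,\Sigma$ | $-1$ | $-2/3$ | $-5/2$ | $-5$ | $-14/3$ | $-12$ |

For six quarks with auxiliary spin $r$, the two sums are $-4$ and $-r(r+1)$. Their averages in $J$ are thus $-4$ and $-6$.

Now rotate to the eigenstates $\pm$ of $\beta$. The combination $|3,1\rangle+|3,-1\rangle$ becomes

$$\tfrac{\sqrt{15}}4\big(|3,3\rangle+|3,-3\rangle\big)-\tfrac14\big(|3,1\rangle+|3,-1\rangle\big),$$

while $|1,1\rangle+|1,-1\rangle$ is unchanged. The current then contains $(+)^6$, $|S\rangle$ and $|V\rangle$ with probabilities $\frac38,\frac14,\frac38$. Each probability includes the mirror state, which amounts to $t\to-t$. The weighted pair sums are:

| Pairs | $\sum T\!\cdot\!T$ | $\sum T\!\cdot\!T\,\Sigma$ | Other four lines |
|---|---|---|---|
| $++$ in $(+)^6$ | $-3/2$ | $-9/2$ | $(1+t)^4$ |
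| $++$ in $(+)^4(-)^2$ | $-1$ | $-3$ | $(1-t^2)^2$ |
| $--$ | $-1/6$ | $-1/2$ | $(1+t)^4$ |
| $+-$ (from the totals) | $-4/3$ | $2$ | $(1+t)^3(1-t)$ |

The even parts in $t$ give $\langle\!\langle1\rangle\!\rangle$ and $\langle\!\langle\Sigma\rangle\!\rangle$. Inserting $\beta_i+\beta_j=2,2,-2,0$ and taking the odd part gives $\langle\!\langle\Sigma(\beta_i+\beta_j)\rangle\!\rangle$.

For $H$ we use the chiral basis and the weights in Eq. (8).

- With no flipped line, the sum is $5+1=6$.
- With two flipped lines, weight 2 leaves three equal chiralities in $(\mathbf 8,\frac12)$, and weight 3 leaves two $(\mathbf 6,0)$ pairs. This gives $2\cdot\frac52+3\cdot2=11$.
- With four flipped lines, weight 3 leaves one $(\mathbf 6,0)$ pair, which gives 3.

In the direct term, color forbids a single gluon between the baryons, and $T_i\cdot T_j=-\frac23$ inside each. The operator $A$ has equal ordinary and auxiliary spin. This spin is $\frac32$ with probability $\frac23$ and $\frac12$ with probability $\frac13$.

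On these symmetric states $\Sigma(\beta_i+\beta_j)=\beta_i+\beta_j$. The matrix elements $(A\to A,\ A\to A^P)$, with $1+t\beta$ on the remaining lines, are:

| Insertion | Spin $3/2$ | Spin $1/2$ |
|---|---|---|
| none | $(1+2t^2,\ 2t+t^3)$ | $(1-t^2,\ t-t^3)$ |
| $\sum1$ | $(3,\ 2t)$ | $(3,\ t)$ |
| $\sum\Sigma$ | $(3,\ 2t)$ | $(-3,\ -5t)$ |
| $\sum\Sigma(\beta_i+\beta_j)$ | $(4t,\ 4)$ | $(-2t,\ 2)$ |
| $\sum H$ | $(-1,\ 0)$ | $(-1,\ 0)$ |

The probability-weighted square of the first row is again $N(t)$. The weighted scalar product of each later row with the first, times $-\frac43$, is $\langle\!\langle v\rangle\!\rangle$. Combining the two cases as in Eq. (4), we find

$$\begin{aligned}
\langle\!\langle1\rangle\!\rangle&=-4-8t^2-\tfrac43t^4,\\
\langle\!\langle\Sigma\rangle\!\rangle&=-\tfrac{4+14\theta}3-3\kappa t^2-(4+6\theta)t^4,\\
\langle\!\langle\Sigma(\beta_i+\beta_j)\rangle\!\rangle&=-4\kappa(t+t^3),\\
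\langle\!\langle H\rangle\!\rangle&=\tfrac{4+14\theta}3+\tfrac{4+29\theta}3t^2+3\theta t^4,
\end{aligned}\qquad \kappa=\tfrac83(1+2\theta). \tag{9}$$

**The correlator.** The spin-independent $2\ell$ terms in Eq. (5) add up to $2\ell K_iK_j$. Since $\sum T_i\cdot T_j=-4$, they cancel a factor $1-\alpha_s\ell/3\pi$ on every line. This leaves $1-\frac{\alpha_s}\pi(\ell-\frac23)$ on each soft line. With $\hat t=t(1-y+\frac23z)$, and to first order in $z$,

$$W_\theta=N(\hat t)+z\langle\!\langle\Sigma\rangle\!\rangle(\hat t)-\kappa\,y\,t\,(\hat t+\hat t^3)+\frac{\alpha_s}\pi(n_0+n_2t^2). \tag{10}$$

Let $[v]_k$ denote the coefficient of $t^k$ in $\langle\!\langle v\rangle\!\rangle$. Equations (5) and (6) give

$$\begin{aligned}
n_0={}&-\tfrac14[6+(2\ell+1)H]_0,\\
n_2={}&\tfrac{62}9-10\ell-\tfrac14[6+(2\ell+1)H]_2+\tfrac{1+\ell}4[\Sigma(\beta_i+\beta_j)]_1\\
&+\tfrac14[2\ell H+E]_4+\tfrac16[1+\Sigma+\tfrac13E-\ell(1+E)]_0 .
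\end{aligned}$$

Substituting Eq. (9) and $E=2H+\Sigma$, we obtain

$$\boxed{\;n_0=\frac{17}3-\frac76\theta-\frac{2+7\theta}3\,\ell,\qquad 
n_2=\frac{380}{27}-\frac{893}{108}\theta-\frac{116+85\theta}9\,\ell\;} \tag{11}$$

**The sum rule.** The spectral density follows from

$$x^{-2n}\to\frac{\pi^2(s/4)^{n-2}}{(n-1)!\,(n-2)!},\qquad x^{-2}\to4\pi^2\delta(s).$$

A factor $\ell$ becomes $\psi(n)+\psi(n-1)+2\gamma_E-\ln(s/\mu^2)$. Put

$$\mathcal N=\frac{(1+\omega)\langle\bar qq\rangle^2}{1536\pi^6},\qquad Q=2560\pi^4\langle\bar qq\rangle^2,\qquad \mathcal G=\langle g_s^2G^2\rangle .$$

Then

$$\begin{aligned}
\frac{\rho(s)}{\mathcal N}&=c_7s^7-c_5s^5+Y(s)+\frac{\alpha_s}\pi\left(c_7k_0s^7+k_2s^4\right),\\
Y(s)&=s^4-c_3s^3+c_2s^2+c_1s-c_0,
\end{aligned} \tag{12}$$

with

$$\begin{aligned}
c_7&=\frac1{245Q}, & c_5&=\frac{49(2+7\theta)}3\,\mathcal G\,c_7,\\
c_3&=(10+\kappa)m_0^2, & c_2&=3(5+\kappa)m_0^4-\Big(\frac{3\kappa}2-\frac{10}3\Big)\mathcal G,\\
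c_1&=Q+(4\kappa-5)m_0^2\mathcal G, & c_0&=\frac{20+\kappa}{10}Qm_0^2+\frac{9\kappa}8m_0^4\mathcal G .
\end{aligned}$$

The function $k_0$ is $n_0$ at $\ell=\frac{1487}{280}-\ln\frac s{\mu^2}$, and $k_2$ is $n_2/5$ at $\ell=\frac{131}{30}-\ln\frac s{\mu^2}$. The coefficient of $\delta(s)$ is

$$\Gamma=\mathcal NQ\left[\frac{30+3\kappa}{40}m_0^4+\frac{14-9\theta}{360}\mathcal G\right].$$

After Borel transformation and continuum subtraction,

$$f_D^2m_D^2e^{-m_D^2/M^2}=\tilde\Pi\equiv\Gamma+\int_0^{s_0}\!\rho(s)e^{-s/M^2}ds,\qquad m_D^2=\frac{\tilde\Pi'}{\tilde\Pi}, \tag{13}$$

where the prime means $d/d(-1/M^2)$.

These formulas pass four independent checks.

1. For $\theta=1$ and $\alpha_s=0$, Eq. (12) reproduces all six terms that survive at $m_s=0$ in the scalar $\Omega\Omega$ density, Eq. (A.23) of Ref. [8]. Its two $\langle\bar ss\rangle^2$ terms carry the factor 1.7 introduced there.
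2. The logarithm $n_0\supset-3\ell$ for $I=3$ agrees with the one-loop anomalous dimension $\gamma^{(0)}=12$ of the corresponding six-quark operator $Q_5$ [16].
3. For the Ioffe nucleon current, Eqs. (5) and (6) give the relative corrections $\frac72+\ell$ to the perturbative term and $\frac83$ to the $\langle\bar qq\rangle$ term. The logarithm in the $\langle\bar qq\rangle^2$ term is $\ell/3$. The usual scheme for this current shifts the constants by $-\frac76$. We then recover the known coefficients $\frac{71}{12}$, $\frac32$ and $-\frac13\ln Q^2$ [11]. The four-quark constant depends on the scheme in which factorization is imposed, and we do not compare it.
4. For a vector meson current, the $\alpha_sb^2$ term is proportional to $({\rm const}-\frac{14}9\ell)\delta_{\mu\nu}+\frac{28}{27}x_\mu x_\nu/x^2$. This is conserved, which tests the nonlogarithmic parts of $v_{ss}$ and $v_{\rm pen}$.

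## III. Numerical Results and Discussion

We use the central inputs of Ref. [9]:

$$\langle\bar qq\rangle=-(0.24\ \mathrm{GeV})^3,\qquad m_0^2=0.8\ \mathrm{GeV}^2,\qquad \langle\tfrac{\alpha_s}\pi G^2\rangle=0.012\ \mathrm{GeV}^4 .$$

We set $\mu=1$ GeV and allow any $0\le\alpha_s\le0.5$. All numbers below are direct evaluations of the closed formulas, in GeV units.

**Table I.** Coefficients of Eq. (12). The last row is the density of Ref. [9] without its small $g_s$-dependent terms, normalized to its own $s^4$ coefficient, $\mathcal N=1.906\times10^{-10}$.

| | $10^5c_7$ | $10^3c_5$ | $c_3$ | $c_2$ | $c_1$ | $c_0$ | $\Gamma/\mathcal N$ |
|---|---|---|---|---|---|---|---|
| $\Delta^0\Delta^0$ | 8.57 | 4.64 | 13.18 | 19.01 | 55.6 | 103.2 | 38.2 |
| $I=3$ | 8.57 | 5.96 | 14.40 | 20.85 | 57.9 | 109.5 | 41.5 |
| Ref. [9] | 8.41 | $-0.06$ | 13.56 | 22.94 | 47.7 | 103.0 | 38.9 |

With $L_s=\ln(s/\mu^2)$, the radiative coefficients are

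$$\begin{aligned}
\Delta^0\Delta^0&:\quad k_0=-7.56+2.33L_s,& k_2&=-15.51+3.93L_s,\\
I=3&:\quad k_0=-11.43+3L_s,& k_2&=-18.34+4.47L_s .
\end{aligned}$$

**Mass bound.** For both the $\Delta^0\Delta^0$ and the $I=3$ current, for every $M^2\ge1.5\ \mathrm{GeV}^2$ and every $s_0\ge1\ \mathrm{GeV}^2$, the sum rule (13) satisfies

$$\boxed{\;f_D^2>0\quad\Longrightarrow\quad m_D>\sqrt{10}\ \mathrm{GeV}\simeq3.16\ \mathrm{GeV}\;} \tag{14}$$

The proof has three steps.

First, $\rho<0$ on $0<s\le10$. The quartic $Y$ is negative at zero and has only one local maximum for $s>0$. This lies near $s=2$, with values $-5.2$ and $-9.5$ for the two currents. On $[7.3,10]$ one has $Y<-800$. The combination $c_7s^7-c_5s^5$ is negative for $s\le7.3$ and below 400 for $s\le10$. Both $k_0$ and $k_2$ are negative throughout the interval.

Second, $\rho/s^4$ increases without bound for $s\ge10$. In this range $1+\frac{\alpha_s}\pi k_0>0.27$, and both $k_0$ and $k_2$ increase. Also $0.81c_7s^2>c_5$ and $c_3s^2>2c_2s+3c_1$. These inequalities make the derivative positive. Hence $\rho$ changes sign exactly once, at some $s_*>10$.

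Third, we control $\Gamma$. On $[0,1]$ the weights $e^{-s/M^2}$ and $(1-s/s_*)e^{-s/M^2}$ are both at least $1-0.77s$, and $\rho/\mathcal N\le Y<0$. For the two currents,

$$\frac\Gamma{\mathcal N}+\int_0^1(1-0.77s)\,Y\,ds=38.2-48.4<0,\qquad 41.5-51.6<0 . \tag{15}$$

It follows that $\tilde\Pi<0$ for $1\le s_0\le s_*$. For $s_0>s_*$,

$$\tilde\Pi'-s_*\tilde\Pi=\int_0^{s_0}(s-s_*)\rho(s)e^{-s/M^2}ds-s_*\Gamma>0 .$$

The integrand here is nonnegative, and by Eq. (15) its part on $[0,1]$ already exceeds $s_*\Gamma$. Thus $\tilde\Pi>0$ forces $m_D^2>s_*$, which proves Eq. (14).

At $\alpha_s=0$ the zeros are $s_*\simeq10.4$ and $11.5\ \mathrm{GeV}^2$, and the radiative corrections move them upward. The two-$\Delta$ threshold is 2.464 GeV, so neither current has a bound solution.

**Comparison with the published result.** Over the denominators used in Ref. [9], the perturbative and four-quark numerators should be 2016 and 5040, instead of 1873 and 4771. The gluon condensate term also has the opposite sign and is much larger. These differences, however, are not the origin of Eq. (1).

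The leading $\langle\bar qq\rangle^4s$ term is printed in Ref. [9] with $3^8$ in the denominator, giving $c_1=1.8$. The equality of the $t^2$ and $t^4$ coefficients in $N(t)$ requires $3^5$, which is the reading used in Table I.

With either reading, and with or without the $g_s$-dependent terms, the published density is negative for $s\le9.5$. It stays below $50\,\mathcal N$ up to $s=10$. In the published window, $M^2\in[2.4,3.0]$ and $s_0\in[8,10]$, the interval $[9.5,10]$ therefore contributes less than $1.1\,\mathcal N$. The analogue of Eq. (15) is below $-9$. Hence $\tilde\Pi<0$ in the entire window.

At its center, $M^2=2.7$ and $s_0=9$, the integrals $\int_0^{s_0}s^ne^{-s/M^2}ds$ are:

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| Integral | 2.604 | 6.163 | 25.48 | 136.2 | 838.6 | 5633 | $2.966\times10^5$ | $2.260\times10^6$ |

The last row of Table I then gives $\tilde\Pi\simeq-333\,\mathcal N$ and $\tilde\Pi'\simeq-1840\,\mathcal N$, so that

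$$m_D\simeq2.35\ \mathrm{GeV},\qquad f_D^2\simeq-\left(3.0\times10^{-4}\ \mathrm{GeV}^7\right)^2 . \tag{16}$$

This reproduces both numbers of Eq. (1), but with the wrong sign of $f_D^2$. The reported mass is the mean position of a negative part of the truncated density and cannot describe a physical state.

A state at that mass could not be stable in any case. The $I=1$ component has the quantum numbers of two neutrons. The $I=3$ component can decay to $NN\pi\pi$, which opens near 2.15 GeV [5].

**Size of the corrections.** At $M^2=2.7$ and $s_0=\infty$, the four-quark term of the $\Delta^0\Delta^0$ sum rule is 2.8 times the perturbative term. The dimension-eight term is $-1.2$ times the four-quark term.

In the Borel transform of $x^{-2n}$, $\ell$ becomes $\psi(n)+2\gamma_E+\ln(\mu^2/M^2)$. At $\mu=M$, the radiative corrections multiply the two leading terms by:

| | Perturbative term | Four-quark term |
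|---|---|---|
| $\Delta^0\Delta^0$ | $1-2.9\,\alpha_s/\pi$ | $1-9.6\,\alpha_s/\pi$ |
| $I=3$ | $1-5.4\,\alpha_s/\pi$ | $1-11.6\,\alpha_s/\pi$ |

For $\alpha_s/\pi\simeq0.11$ the four-quark correction exceeds 100% in magnitude. The two factors differ, so they do not cancel in the mass ratio. This answers the question raised in Ref. [9]: neither the power expansion nor the perturbative expansion is under control in that window.

**Sign of the interaction.** At shorter distances it is more informative to compare $\Pi$ with its direct part, which describes two independently propagating $\Delta$ currents. This follows the idea of removing the two-hadron-reducible contribution [17]. The common function $N(t)$ drops out of the ratio.

Define the effective mass shift $\Delta m=-\partial_x\ln(\Pi/\Pi_{\rm dir})$. Through dimension eight, Eqs. (10) and (11) give

$$\Delta m=\theta\left\{\frac{\alpha_s}{\pi x}\left[\frac{14}3+\Big(\frac{61}6-\frac{40}3\ell\Big)t^2\right]+\frac7{576}\langle g_s^2G^2\rangle x^3+\frac83m_0^2\,x\,t^2\right\}. \tag{17}$$

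For $x\le2\ \mathrm{GeV}^{-1}\simeq0.4$ fm the square bracket exceeds 4, so all three terms in braces are positive. The short-distance interaction is therefore repulsive for $I=3$ and for $\Delta^0\Delta^0$. For $I=1$ it is attractive and four times weaker than for $I=3$. The leading term is a difference of anomalous dimensions, the mechanism studied for the nuclear core by Aoki, Balog and Weisz [18].

Positivity also limits the coupling without a continuum model:

$$\Pi(x)\ge m_D^2f_D^2\,\frac{m_DK_1(m_Dx)}{4\pi^2x}.$$

At $x=2\ \mathrm{GeV}^{-1}$ and $\alpha_s=0.5$, Eq. (10) gives $\Pi\simeq2.9\times10^{-8}\ \mathrm{GeV}^{18}$ for $\Delta^0\Delta^0$. Up to higher orders, any state below threshold thus obeys $m_Df_D\lesssim1.5\times10^{-2}\ \mathrm{GeV}^8$. A real state with the parameters of Eq. (1) would supply only 0.3% of the correlator at this distance, far too little to be resolved.

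## IV. Summary and Final Notes

We derived the isospin-resolved sum rule for the scalar $\Delta\Delta$ current, including the $O(\alpha_s)$ corrections to its perturbative and four-quark terms. The published 2326 MeV solution has negative norm, so the binding energy and radius inferred from it lose their basis. In the corrected sum rule, a positive norm requires $m_D>3.16$ GeV for both the $\Delta^0\Delta^0$ and the $I=3$ current. In both cases the short-distance interaction is repulsive.

The mass bound is a statement about the factorized, truncated sum rule at the stated central inputs. It does not prove that QCD has no $I(J^P)=3(0^+)$ resonance, and we do not predict a state above 3.16 GeV. Omitted terms can change the density at low $s$, and a repulsive core can coexist with attraction at longer range. Deciding whether the resonance exists requires information at distances beyond the reach of this expansion, for example from lattice QCD.
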